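# Relational verification with framing and without alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational program logics compare two programs by aligning their executions. Frame conditions justify reorderings, such as swapping, fusing or distributing loops, under which matching steps drift arbitrarily far apart. Equivalence under arbitrary reordering is known to be decidable for programs without arithmetic. Equivalence of programs with polynomial arithmetic is known to be decidable when they run in lockstep. We prove a decidability theorem that contains both results. It covers finite-control clients, with linear or stratified accumulators, of a library whose procedures make reversible polynomial updates under arbitrary frame conditions. Irreversible updates are allowed in two independent modules and in procedures that commute with nothing. The algorithm needs no alignment or invariant, and it computes the exact set of initial states from which the clients are equivalent. The main tool is a Hilbert basis theorem for rational series over free groups that act on their coefficients.

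## 1 Introduction

A relational proof usually starts by choosing which steps of one run to compare with which steps of another. The logic of Banerjee, Naumann and Nikouei [1] expresses this choice in syntax and combines it with frame conditions and procedure hypotheses. Its authors observe that transformations which reorder unboundedly many steps, such as loop fusion and distribution, appear to be beyond it. This paper asks whether such equivalences can be decided without choosing an alignment.

Consider two input lists. A call $next_1()$ reports whether the first list has another element, and if so it increments $i$. A call $next_2()$ does the same for the second list and $j$. The two procedures have disjoint frames. Here are two clients.

$$
\begin{array}{ll}
C\ \hat=& x:=1;\ y:=0;\ \mathsf{while}\ next_1()\ \mathsf{do}\ x:=i\,x\ \mathsf{od};\\
&\mathsf{while}\ next_2()\ \mathsf{do}\ (x,y):=((2i+1)x+(j-1)^2y,\ x)\ \mathsf{od};\ \mathsf{return}\ x\\[1ex]
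C'\ \hat=& x:=1;\ y:=0;\ \mathsf{while}\ next_2()\ \mathsf{do}\ x:=j\,x\ \mathsf{od};\\
&\mathsf{while}\ next_1()\ \mathsf{do}\ (x,y):=((2j+1)x+(i-1)^2y,\ x)\ \mathsf{od};\ \mathsf{return}\ x
\end{array}
$$

Started from $i=j=0$ on lists of lengths $n$ and $m$, both return $n!\,m!$ times the Delannoy number $D(n,m)$. For $n,m>0$, the only values of $(i,j)$ that the runs share are $(0,0)$ and $(n,m)$. The two programs do not even perform the same arithmetic operations.

Two decision methods come close to such examples. That of Harju and Karhumäki [13] allows any interleaving of the inputs, but only constant coefficients. The Hilbert method [5, 16] allows polynomial arithmetic, but both programs must read their input in the same order.

*First contribution:* We decide equivalence when both features are present (Theorem 1). The clients may interleave their calls in different, input-dependent ways. The library may have nonlinear state, and any pattern of commutation is allowed among its reversible procedures. The algorithm returns the weakest precondition for equivalence as a finite set of polynomial equations.

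*Second contribution:* We prove a basis theorem (Theorem 3). Let a free group act on a Noetherian ring, and adjoin to the skew group ring the inverses that describe iteration. The resulting ring is again Noetherian. It also has a semidecidable equality, so the construction can be repeated inside an algorithm.

Section 2 collects the background and Section 3 explains the idea. Sections 4 and 5 give the definitions and results. The appendices contain the remaining proofs.

## 2 Background: synopsis of traces and ordered series

Rings need not be commutative. Modules are right modules, and *Noetherian* means right Noetherian. A ring is ***enumerable*** if its elements have finite names, its operations are computable on names, and equality is semidecidable.

Let $A$ be a finite alphabet with a symmetric, irreflexive *independence* relation. A ***trace*** is a class of words under swaps of adjacent independent letters. Traces form a cancellative monoid $\mathbb M(A)$. The same presentation defines the *graph group* $\mathbb G(A)$. We use the following published fact.

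**(G)** The map $a\mapsto 1+a$ extends to an injective homomorphism $\mu$ from $\mathbb G(A)$ to the units of the power series ring $\mathbb Z\langle\langle\mathbb M(A)\rangle\rangle$ [9].

Let $F$ be a group with a total order invariant under multiplication on both sides. Call $g$ *positive* if $g>1$. The second fact is due to Neumann [18].

**(N)** If $X,Y\subseteq F$ are well ordered, so is $XY$, and each of its elements has finitely many factorizations. If $X$ is well ordered and positive, the monoid it generates is well ordered, and each element is a product of members of $X$ in finitely many ways.

Suppose $F$ acts on a ring $R$ by automorphisms. The ring $R[F]$ consists of finite sums $\sum c_g\,g$, multiplied using $g\,c=g(c)\,g$. By (N), the sums with well-ordered support also form a ring, the ***Malcev–Neumann ring*** $R((F))$.

Call a matrix over $R[F]$ *positive* if its entries are supported on positive elements. If $B$ is square and positive, then $1-B$ has the inverse $\sum_l B^l$ over $R((F))$.

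Let $R(F)$ be the ring obtained from $R[F]$ by formally adjoining inverses of all these matrices $1-B$. This is a universal localization in the sense of Cohn [8]. It has a canonical homomorphism to $R((F))$. Suppose $R$ is enumerable and the group, its order and its action are computable. Then $R(F)$ is enumerable, because it is given by generators and a recursively enumerable set of relations.

## 3 Overview of the decision procedure

The accumulators in the example change linearly, with coefficients in $\mathbb Q[i,j]$. So each possible outcome $a$ of a call has a matrix $M_a$. Treat $a$ itself as a ring element that records the outcome and performs the library's update. For instance, a successful $next_1()$ satisfies $a\,i=(i+1)\,a$.

Put $B=\sum_a M_a\,a$. For suitable vectors $e$ and $f$, the series $e(1-B)^{-1}f$ has one coefficient for each input, namely the difference of the two results. The clients agree from $i=j=0$ exactly when

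$$e(1-B)^{-1}f=i\,h_1+j\,h_2 \tag{1}$$

for some series $h_1,h_2$.

With constant coefficients one could do linear algebra in a skew field, as in [13]. Here that would divide by polynomials, such as $i-j$, which vanish in reachable states. We therefore invert only the group elements and the matrices $1-B$ with $B$ positive.

Theorem 3 shows that if (1) has a solution in series, then it has one with a finite name. A search will find that solution. The theorem handles one free group, and a graph group is built from finitely many free groups, so we apply it repeatedly. Irreversible procedures are then added by two further arguments, which rely on the ring just constructed being Noetherian.

## 4 Libraries and clients

A ***library*** has real variables $r=(r_1,\dots,r_d)$ and finitely many procedures. A call returns one of finitely many *tags*, chosen by the environment. An ***event*** is a procedure paired with one of its tags. Each event $a$ updates $r$ by a polynomial map $U_a$ with rational coefficients.

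Write $R_0=\mathbb Q[r]$ and $\varphi_a(c)=c\circ U_a$. For a word $w=a_1\cdots a_l$, put $\varphi_w=\varphi_{a_1}\circ\cdots\circ\varphi_{a_l}$. Then $\varphi_w(c)$ is the value of $c$ after $w$, as a polynomial in the initial state.

The library comes with a symmetric, irreflexive independence relation on procedures, which events inherit. We require $U_aU_b=U_bU_a$ for independent events. Frame conditions guarantee this when neither procedure writes what the other reads or writes. Procedures that are not independent *conflict*.

The library is ***admissible*** if its procedures are divided into four classes, any of which may be empty. Their event sets are as follows.

- $A_0$ (*reversible events*): each $U_a$ has a polynomial inverse. Independence within this class is arbitrary.
- $A_1$ and $A_2$ (*two modules*): the updates are arbitrary. Events of one module conflict with each other, and they are independent of $A_0$ and of the other module.
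- $A_3$ (*barriers*): the updates are arbitrary, and these events conflict with all events.

Reversible updates include counters, Horner steps $r_1:=10r_1+3$, and nonlinear updates such as $(r_1,r_2):=(r_2+r_1^2,\ r_1)$. A barrier can reset all variables between the iterations of an outer loop.

A ***client*** has finitely many control points and accumulators $x_1,\dots,x_m$, whose initial values are polynomials in $r$. At each control point it does one of three things.

- It returns a polynomial in $x$ and $r$.
- It is dead, which models failure or silent divergence.
- It calls a procedure. The tag selects the next control point and an assignment $x:=p(x,r)$, evaluated before the library's update.

Assignments must be ***stratified***. Each $x_j$ has a positive integer rank. Counting each accumulator with its rank, and $r$ with rank zero, the degree of $p_j$ must be at most the rank of $x_j$. This allows every assignment that is affine in $x$ with coefficients in $R_0$. It also allows $z:=z+xy$ when $z$ has high enough rank. It excludes $x:=x^2$.

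A *complete run* is a word of events that leads from the initial control point to a return. A trace contains at most one complete run of a given client. Indeed, two nonempty runs from the same point start with the same procedure. Events of one procedure are never swapped, so if the runs have the same trace, their first events coincide. Cancel that event and repeat.

Clients are ***equivalent from*** a state $\sigma$ if their complete runs have the same traces and, on each such trace, they return the same value when started in $\sigma$.

To see what this means, let each procedure draw its tags from an input stream. Equivalence says that on every input, either neither client returns, or both return the same value after making the same calls up to commutation. In the second case they also leave the library in the same state.

## 5 Deciding equivalence

**Theorem 1 (equivalence).** *Given an admissible library and two clients, one can compute finitely many polynomials in $R_0$ whose common zeros are exactly the states from which the clients are equivalent.*

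By Tarski's theorem, equivalence is therefore decidable under any precondition expressible in the first-order theory of the reals.

Theorem 1 follows from a result about weighted automata. Fix matrices $M_a\in R_0^{n\times n}$, one for each event. Define $M_\varepsilon=1$ and $M_{aw}=M_a\varphi_a(M_w)$. For a trace $t$ and a column $f\in R_0^n$, put

$$S_t(f)=\sum_{w\in t}M_w\,\varphi_w(f).$$

The map $\varphi_w$ depends only on the trace of $w$. Hence $S_t(fc)=S_t(f)\,\varphi_t(c)$ for $c\in R_0$.

**Theorem 2 (finite test sets).** *Given an admissible library, the matrices $M_a$ and a column $f$, one can compute $N$ such that every $S_t(f)$ lies in the $R_0$-module generated by those with $|t|\le N$.*

*Proof of Theorem 1.* Take one client, and let $D$ bound the ranked degrees of the polynomials it returns. There are finitely many monomials in $x$ of ranked degree at most $D$. Stratified assignments act linearly on them, with coefficients in $R_0$.

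Index coordinates by pairs of a control point and such a monomial. Initialization gives a row $e$, the calls give matrices $M_a$, and the returns give a column $f$. Then $eM_w\varphi_w(f)$ is the returned value if $w$ is a complete run, and it is zero otherwise. A trace contains at most one complete run, so $eS_t(f)$ is the value returned on $t$, or zero.

Take the direct sum of the systems for the two clients, negating one of the columns. Now $eS_t(f)$ is the difference of their values. Build a second system in the same way, with every returned value replaced by $1$. The clients are equivalent from $\sigma$ exactly when, for both systems, every $eS_t(f)$ vanishes at $\sigma$. Theorem 2 computes finitely many of these polynomials that generate all the others. ∎

The algebraic core of Theorem 2 is the following.

**Theorem 3 (basis theorem).** *Let $F$ be an ordered free group, of any rank, acting on a Noetherian ring $R$.*

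*(a) A finite linear system $bh=b'$ with coefficients in $R(F)$ has a solution $h$ over $R(F)$ if and only if its image has a solution over $R((F))$.*

*(b) The ring $R(F)$ is Noetherian.*

Theorem 3 is proved in Appendix A, and Theorem 2 in Appendices B–D.

Two known results limit what can be expected. First, a single barrier procedure can run any polynomial automaton, so our problem is Ackermann-hard [5]. Second, the requirement of equal termination cannot be dropped. Suppose we asked only that results agree when both clients return. If one client always returns $0$ and the other $1$, this asks whether two deterministic two-tape automata have disjoint languages, which is undecidable [19].

## 6 Related work

Relational Hoare logic is due to Benton [6], and product programs were developed by Barthe et al. [4]. Banerjee et al. [1] add framing and hypotheses. Later work searches for alignments automatically [11, 22] and proves logics complete relative to a given alignment [17]. Zuck et al. [26] validate loop reorderings from a supplied permutation of the iterations. Theorem 1 treats a narrower language than these works, but it always terminates and needs no such input.

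Harju and Karhumäki [13] proved that equivalence of deterministic multitape automata is decidable, using Malcev–Neumann series over a product of free groups. Varricchio [23] extended this to trace monoids, and Worrell [24] gave a proof by matrix algebras. Their decidability results are the case of our theorems in which the library has no variables. The idea of placing all runs in one matrix over an ordered group comes from [13].

Ascending chains of ideals or modules decide polynomial identities for programs and transducers [5, 16, 20]. Clemente [14] treats a general family of such automata, and Buna-Marginean et al. [7] treat weights that are polynomial in the input position. These works compare machines that share one reading order. Zeroness of polynomial automata is the case of Theorem 2 in which every event is a barrier.

The closest results with several independent indices concern recurrences with polynomial coefficients. They include Zeilberger's holonomic method [25] and the two-index recurrences of Barloy and Clemente [3]. Both use elimination in rings of commuting shifts. In our setting, the events on one stream need not commute and may act nonlinearly on the state.

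Several algebraic ideas are borrowed. Lemma 4 is the standard leading-coefficient argument, and we do not claim it as new. The stopping rule in Lemma 5 adapts Mora's tangent cone algorithm [15] to the Cayley tree. For field coefficients, Duchamp and Reutenauer [10] characterize rational Malcev–Neumann series by a finite-rank condition on that tree. The decomposition of graph groups into free groups is known [12]. The splitting rule in Appendix C is related to Cohn's weak algorithm [8], and our certificates resemble the controlled invariants of linear control theory [2]. We know of no earlier published statement of Theorems 1–3.

## 7 Conclusion

For clients of an admissible library, equivalence under frame conditions is decidable however differently the clients order their calls. This covers swapping, fusion and distribution of loops that make the same calls, including cases where the reordering also changes the arithmetic.

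The result does not cover everything that a relational logic can express. Clients branch on tags, not on numerical tests, and they have neither a heap nor recursion. Interchange of nested loops over a shared array is not covered. We leave open the case of three or more independent irreversible modules, and that of clients with unstratified assignments. The algorithm is a search that is guaranteed to succeed, and we prove no upper bound on its complexity.

## References

1. A. Banerjee, D. A. Naumann, M. Nikouei. Relational logic with framing and hypotheses. FSTTCS 2016, and accompanying technical report.
2. G. Basile, G. Marro. Controlled and conditioned invariant subspaces in linear system theory. *J. Optim. Theory Appl.* 3, 1969.
3. C. Barloy, L. Clemente. Bidimensional linear recursive sequences and universality of unambiguous register automata. STACS 2021.
4. G. Barthe, J. M. Crespo, C. Kunz. Relational verification using product programs. FM 2011.
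5. M. Benedikt, T. Duff, A. Sharad, J. Worrell. Polynomial automata: zeroness and applications. LICS 2017.
6. N. Benton. Simple relational correctness proofs for static analyses and program transformations. POPL 2004.
7. A. Buna-Marginean, V. Cheval, M. Shirmohammadi, J. Worrell. On learning polynomial recursive programs. POPL 2024.
8. P. M. Cohn. *Free Ideal Rings and Localization in General Rings.* Cambridge, 2006.
9. G. Duchamp, D. Krob. The lower central series of the free partially commutative group. *Semigroup Forum* 45, 1992.
10. G. Duchamp, C. Reutenauer. Un critère de rationalité provenant de la géométrie non commutative. *Invent. Math.* 128, 1997.
11. A. Farzan, A. Vandikas. Automated hypersafety verification. CAV 2019.
12. S. Hermiller, Z. Šunić. Poly-free constructions for right-angled Artin groups. *J. Group Theory* 10, 2007.
13. T. Harju, J. Karhumäki. The equivalence problem of multitape finite automata. *Theoret. Comput. Sci.* 78, 1991.
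14. L. Clemente. Commutative algebras of series. arXiv:2601.19809, 2026.
15. F. Mora. An algorithm to compute the equations of tangent cones. EUROCAM 1982.
16. M. Müller-Olm, H. Seidl. Computing polynomial program invariants. *Inform. Process. Lett.* 91, 2004.
17. R. Nagasamudram, D. A. Naumann. Alignment completeness for relational Hoare logics. LICS 2021.
18. B. H. Neumann. On ordered division rings. *Trans. Amer. Math. Soc.* 66, 1949.
19. M. O. Rabin, D. Scott. Finite automata and their decision problems. *IBM J. Res. Dev.* 3, 1959.
20. H. Seidl, S. Maneth, G. Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. *J. ACM* 65, 2018.
21. J.-P. Serre. *Trees.* Springer, 1980.
22. R. Shemer, A. Gurfinkel, S. Shoham, Y. Vizel. Property directed self composition. CAV 2019.
23. S. Varricchio. On the decidability of the equivalence problem for partially commutative rational power series. *Theoret. Comput. Sci.* 99, 1992.
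24. J. Worrell. Revisiting the equivalence problem for finite multitape automata. ICALP 2013.
25. D. Zeilberger. A holonomic systems approach to special functions identities. *J. Comput. Appl. Math.* 32, 1990.
26. L. Zuck, A. Pnueli, B. Goldberg, C. Barrett, Y. Fang, Y. Hu. Translation and run-time validation of loop transformations. *Form. Methods Syst. Des.* 27, 2005.

## A The basis theorem

Throughout this appendix, $R$ and $F$ are as in Theorem 3. We write $h(g)$ for the coefficient of $g$ in a series $h$.

**Lemma 4 (series).** *The ring $R((F))$ is Noetherian.*

*Proof.* Let $J$ be a right ideal. Consider the members of $J$ supported on elements $\ge1$. Their coefficients at $1$ form a right ideal $L$ of $R$. Choose a row $p=(p_1,\dots,p_m)$ of such members whose coefficients at $1$ generate $L$. We show that $p$ generates $J$.

Let $f\in J$. Let $X$ be the monoid generated by the supports of the $p_j$. By (N), the set $W=X\cdot\operatorname{supp}f$ is well ordered. We choose columns $c_w\in R^m$ by recursion on $w\in W$, so that

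$$f-p\sum_{u\le w}c_u\,u$$

has coefficient zero at $w$.

Suppose $c_u$ has been chosen for all $u<w$, and put $f_w=f-p\sum_{u<w}c_u\,u$. This series lies in $J$ and is supported in $W$. A term $p\,c_u\,u$ affects only positions $\ge u$, so $f_w$ vanishes below $w$. Hence $f_ww^{-1}\in J$ is supported on elements $\ge1$, and so $f_w(w)\in L$. Choose $c_w$ with $p(1)\,c_w=f_w(w)$.

At the end of the recursion, $f=p\sum_{w\in W}c_w\,w$. ∎

The next lemma is the main step. It cuts an infinite solution down to a finite tree.

**Lemma 5 (finite solutions).** *Let $b\in R[F]^{n\times m}$ and $b'\in R[F]^n$. If $bh=b'$ has a solution over $R((F))$, then it has one over $R(F)$.*

*Proof.* The supports of $b$ and $b'$ lie in a subgroup $F'$ generated by finitely many basis elements. Restricting $h$ to $F'$ gives another solution, so assume $h$ is supported in $F'$.

We use the Cayley tree of $F'$ in which $g$ is adjacent to $sg$, for $s$ a basis element or its inverse. Its root is $1$, and the distance from $u$ to $g$ is the word length $|ug^{-1}|$. Let $K_\rho$ be the ball of radius $\rho$ about $1$. Choose $\rho$ so that $K_\rho$ contains the supports of $b$ and $b'$.

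Let $T_g$ be the subtree rooted at $g$, and define

$$\delta_g=b\cdot(h|_{T_g}).$$

Then $\delta_1=b'$, and

$$\delta_g=b\cdot h(g)\,g+\sum_{g'\text{ a child of }g}\delta_{g'}. \tag{2}$$

*Each $\delta_g$ has finite support.* The coefficient $\delta_g(u)$ depends only on the coefficients of $h$ within distance $\rho$ of $u$. Suppose $u$ is at distance more than $\rho$ from $g$. Then the ball of radius $\rho$ about $u$ lies either inside $T_g$ or outside it. In the first case $\delta_g(u)=b'(u)$, and in the second $\delta_g(u)=0$. This proves finiteness.

Call $g$ *deep* if $|g|>\rho$. For deep $g$, the series $b'$ vanishes on $T_g$, so $\delta_g$ is supported in $K_\rho\,g$. Thus

$$d_g=\delta_g\,g^{-1}$$

lies in the $R$-module $V$ of columns supported in $K_\rho$. This module is finitely generated, hence Noetherian.

Call a deep node $g$ *closed* if $d_g\in\sum_u d_uR$, where $u$ ranges over the deep proper ancestors of $g$ that satisfy $u<g$ in the group order. In particular, a deep node with $d_g=0$ is closed.

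*Every infinite branch contains a closed node.* Suppose some branch contains none. Then $\delta_g\ne0$ for each deep $g$ on it, so the support of $h$ meets $K_{2\rho}\,g$. As $K_{2\rho}$ is finite, there are a fixed $s\in K_{2\rho}$ and nodes $g_1,g_2,\dots$ on the branch, of increasing depth, with every $sg_i\in\operatorname{supp}h$.

The support of $h$ is well ordered. So, after passing to a subsequence, $sg_1<sg_2<\cdots$, and hence $g_1<g_2<\cdots$. Since $V$ is Noetherian, some $d_{g_i}$ lies in the span of the earlier ones. That node is closed, a contradiction.

By König's lemma, the nodes with no closed proper ancestor form a finite tree. Let $\Lambda$ be its set of closed nodes. Every other node of this tree has all its children in the tree.

Now work in the $R(F)$-module $R(F)^n/\,b\,R(F)^m$, and write $[\,\cdot\,]$ for classes. By (2), for each node $u$ of the finite tree, $[\delta_u]$ is the sum of the $[\delta_g]$ over the $g\in\Lambda$ that lie in $T_u$. For $g\in\Lambda$, closedness gives elements $c_u\in R$ with

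$$\delta_g=\sum_u\delta_u\,u^{-1}c_u\,g .$$

Each factor $u^{-1}c_u\,g$ is supported on the positive element $u^{-1}g$.

Together these two facts show that the row $\xi=([\delta_g])_{g\in\Lambda}$ satisfies $\xi=\xi B$ for a positive matrix $B$. Since $1-B$ is invertible over $R(F)$, we get $\xi=0$. Therefore $[b']=[\delta_1]=0$, which is the claim. ∎

*Proof of Theorem 3.* (a) Consider products $UA^{-1}V$, where $U,A,V$ are matrices over $R[F]$ and $A$ is invertible over $R(F)$. The entries of such products form a subring of $R(F)$. Sums are obtained from block diagonal matrices, and products from the block matrix

$$\begin{pmatrix}A&-VU'\\0&A'\end{pmatrix}.$$

This subring contains the generators, so it is all of $R(F)$. Using block diagonal matrices again, we can write $b=UA^{-1}V$ and $b'=U'A'^{-1}V'$.

Over either $R(F)$ or $R((F))$, the system $bh=b'$ is solvable exactly when the system

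$$Ay=Vh,\qquad A'y'=V',\qquad Uy=U'y'$$

is solvable in $h,y,y'$. The latter has coefficients in $R[F]$, so Lemma 5 applies. The converse direction of (a) is immediate.

(b) Let $J$ be a right ideal of $R(F)$. By Lemma 4, there are $b_1,\dots,b_m\in J$ whose images generate the same right ideal of $R((F))$ as the image of $J$. By (a), every member of $J$ lies in $\sum_j b_jR(F)$. ∎

**Lemma 6 (extension).** *Let $\psi$ be an endomorphism of $R$ and $\theta$ an order-preserving automorphism of $F$. Suppose $\psi(g(c))=\theta(g)(\psi(c))$ for all $g$ and $c$. Then $c\,g\mapsto\psi(c)\,\theta(g)$ induces endomorphisms of $R(F)$ and $R((F))$. These commute with the canonical homomorphism, and the construction respects composition.*

*Proof.* The map is an endomorphism of $R[F]$ that preserves positive matrices. So it extends uniquely to $R(F)$. It preserves well-ordered supports, so it also acts termwise on $R((F))$. The remaining claims follow from the uniqueness in the universal property. ∎

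## B Reversible events

We build an enumerable Noetherian ring that accounts for all the events in $A_0=\{a_1,\dots,a_k\}$. Put $G=\mathbb G(A_0)$.

**Ordering $G$.** List the traces in order of increasing length. Declare $g\ne1$ positive if the first nonzero coefficient of $\mu(g)-1$ is positive, with $\mu$ as in (G).

Inversion negates the lowest homogeneous part of $\mu(g)-1$, and conjugation preserves it. Also, $\mu(gh)-1$ is the sum of $\mu(g)-1$, $\mu(h)-1$ and their product, which has higher order than both. So we have an invariant total order in which every $a_i$ is positive.

The order is computable: search simultaneously for a derivation of $g=1$ and for a nonzero coefficient of $\mu(g)-1$. The monoid $\mathbb M(A_0)$ embeds in $G$, because the term of highest degree in $\mu(t)$ is $t$.

**Decomposing $G$.** Let $G_i$ be the subgroup generated by $a_i,\dots,a_k$, with $G_{k+1}=1$. Let $F_i$ be the kernel of the retraction $G_i\to G_{i+1}$ that deletes $a_i$.

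The group $G_i$ is an HNN extension of $G_{i+1}$ with stable letter $a_i$. The kernel $F_i$ meets every conjugate of $G_{i+1}$ trivially. It therefore acts freely on the Bass–Serre tree, and so it is free [21].

Order $F_i$ by restriction. Conjugation by $G_{i+1}$ preserves this order. Every element of $G$ is uniquely a product $g_1\cdots g_k$ with $g_i\in F_i$.

**The rings.** By admissibility, the monoid $\Gamma_1=G\times A_1^*\times A_2^*$ acts on $R_0$ through the maps $\varphi_a$. Put $\Gamma_i=G_i\times A_1^*\times A_2^*$. Start with $\hat R_0=R_0$ and let $\lambda_0$ be the identity.

Suppose $\Gamma_i$ acts on $R_{i-1}$ and $\hat R_{i-1}$, and that $\lambda_{i-1}:R_{i-1}\to\hat R_{i-1}$ is an equivariant homomorphism. Define

$$R_i=R_{i-1}(F_i),\qquad \hat R_i=\hat R_{i-1}((F_i)).$$

Let $\lambda_i$ be the composite $R_i\to R_{i-1}((F_i))\to\hat R_i$, where the second map applies $\lambda_{i-1}$ to coefficients.

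As in Lemma 6, $\Gamma_{i+1}$ acts on both new rings and $\lambda_i$ is equivariant. Here $G_{i+1}$ acts on $F_i$ by conjugation, while $A_1$ and $A_2$ fix $F_i$.

Write $R=R_k$ and $\lambda=\lambda_k$. The ring $R$ is enumerable, and it is Noetherian by Theorem 3(b). The maps $\varphi_a$, for $a\in A_1\cup A_2$, are computable endomorphisms of $R$, and those from $A_1$ commute with those from $A_2$.

Each $\lambda(c)$ is a formal sum $\sum_{g\in G}c_g\,g$ with $c_g\in R_0$. We call the $c_g$ its *ground coefficients*. For $a\in A_1\cup A_2$, the map $\varphi_a$ acts on such a sum through its ground coefficients only.

**Lemma 7 (membership).** *Let $\mathcal O\subseteq R_0^n$ be generated by $o_1,\dots,o_m$. A column $c\in R^n$ lies in $\sum_j o_jR$ if and only if all ground coefficients of $\lambda(c)$ lie in $\mathcal O$.*

*Proof.* The forward direction is immediate. We prove the converse for each $R_i$ by induction on $i$, the case $i=0$ being trivial.

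Let $\sum_{g\in F_i}c_g\,g$ be the image of $c$ in $R_{i-1}((F_i))^n$. By induction, each $c_g$ equals $\sum_j o_jh_{j,g}$ for some $h_{j,g}\in R_{i-1}$. Choose $h_{j,g}=0$ whenever $c_g=0$. Then the series $h_j=\sum_g h_{j,g}\,g$ have well-ordered support, and the image of $c$ is $\sum_j o_jh_j$. Theorem 3(a) gives $c\in\sum_j o_jR_i$. ∎

**Lemma 8 (iteration).** *One can compute a matrix $H$ over $R$ with $\lambda(H)=\sum_{w\in A_0^*}M_w\,w$.*

*Proof.* Put $H_0=1$ and

$$H_i=(1-H_{i-1}M_{a_i}a_i)^{-1}H_{i-1}.$$

The inverse exists over $R_i$, because $a_i$ is a positive element of $F_i$. Its expansion gives

$$\lambda_i(H_i)=\sum_{l\ge0}\bigl(\lambda_{i-1}(H_{i-1})\,M_{a_i}a_i\bigr)^l\,\lambda_{i-1}(H_{i-1}).$$

By induction this is the sum of $M_w\,w$ over all words $w$ in $a_1,\dots,a_i$, each word being split at its occurrences of $a_i$. Take $H=H_k$. ∎

## C The two modules

A trace without barriers is a triple $(t,u,v)\in\mathbb M(A_0)\times A_1^*\times A_2^*$.

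**Proposition 9.** *Given $f\in R_0^n$ and generators of a module $\mathcal O\subseteq R_0^n$, it is semidecidable whether $S_{(t,u,v)}(f)\in\mathcal O$ for all $t,u,v$.*

The proof absorbs $A_0$ into the ring $R$, and then describes a finite certificate for the remaining two modules.

### Absorbing the reversible events

For $a\in A_1\cup A_2$ put $L_a=HM_a$. Extend this to words by $L_\varepsilon=1$ and $L_{az}=L_a\varphi_a(L_z)$. For $u\in A_1^*$ and $v\in A_2^*$, define

$$W_u(v)=\sum_{z}L_z,\qquad \beta_u(v)=W_u(v)\,\varphi_{uv}(Hf),$$

where $z$ ranges over the shuffles of $u$ and $v$.

Every word without barriers has a unique form $w_0z_1w_1\cdots z_lw_l$, with $w_i\in A_0^*$ and $z_i\in A_1\cup A_2$. Expanding each $H$ by Lemma 8 therefore gives

$$\lambda(\beta_u(v))=\sum_{t\in\mathbb M(A_0)}S_{(t,u,v)}(f)\,t .$$

Put $\mathcal N=\mathcal OR\subseteq R^n$. Membership in $\mathcal N$ is semidecidable. By Lemma 7, the property in Proposition 9 is equivalent to

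$$\beta_u(v)\in\mathcal N\quad\text{for all }u,v. \tag{3}$$

Regard $W_u$ and $\beta_u$ as power series $\sum_vW_u(v)\,v$ and $\sum_v\beta_u(v)\,v$ over $A_2^*$, multiplied using $\gamma\,c=\varphi_\gamma(c)\,\gamma$. For $a\in A_1$, the map $\varphi_a$ acts on these series coefficientwise, as a ring endomorphism.

Put $E=\sum_vL_v\,v$. Splitting a shuffle at its first letter from $A_1$ gives $\beta_{au}=E\,L_a\,\varphi_a(\beta_u)$. So for each $u'\in A_1^*$ there is a matrix of series $\Pi_{u'}$ such that

$$\beta_{u'u}=\Pi_{u'}\,\varphi_{u'}(\beta_u)\quad\text{for all }u. \tag{4}$$

### Finite names for the series

Let $V$ be the free $R$-module of finite formal sums $\sum_u[u]\,c_u$, with $u\in A_1^*$ and $c_u\in R^n$. Let $V_N$ be the part with $|u|\le N$. It is finitely generated, hence Noetherian.

Define additive maps, for $\gamma\in A_2$, by

$$
\operatorname{ser}([u]c)=W_u\,c,\qquad
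\kappa([u]c)=L_u\,c,\qquad
\partial_\gamma([u]c)=\sum_{u=u_1u_2}[u_1]\,\varphi_{u_1}(L_{\gamma u_2})\,\varphi_\gamma(c).
$$

The maps $\operatorname{ser}$ and $\kappa$ are $R$-linear, and $\partial_\gamma(pc)=\partial_\gamma(p)\,\varphi_\gamma(c)$. The maps $\kappa$ and $\partial_\gamma$ are computable, and $\partial_\gamma$ preserves $V_N$. Splitting a shuffle at its last letter from $A_2$ gives

$$\operatorname{ser}(p)=\kappa(p)+\sum_{\gamma\in A_2}\operatorname{ser}(\partial_\gamma p)\,\gamma. \tag{5}$$

The element $b_u=[u]\,\varphi_u(Hf)$ satisfies $\operatorname{ser}(b_u)=\beta_u$.

Let $D_N$ be the least submodule of $V$ that contains the $b_u$ with $|u|\le N$ and is closed under the following ***splitting rule***:

$$\text{if }d\in D_N\text{ and }\kappa(d)=0,\text{ then }\partial_\gamma d\in D_N\text{ for every }\gamma\in A_2.$$

Then $D_N\subseteq V_N$ and $D_N\subseteq D_{N+1}$. The members of $D_N$ can be enumerated, uniformly in $N$.

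### Certificates

A ***certificate*** consists of a number $N$ and the following finite data.

1. A list $p_1,\dots,p_l\in V$ that includes every $b_u$ with $|u|\le N$. For all $i$ and $\gamma$ we require $\kappa(p_i)\in\mathcal N$ and $\partial_\gamma p_i\in\sum_jp_jR$.
2. A list $q_1,\dots,q_m\in V$ that includes every $b_u$ with $|u|=N+1$, together with $d_1,\dots,d_m\in D_N$. For all $i$ and $\gamma$ we require $\kappa(q_i)=\kappa(d_i)$ and $\partial_\gamma(q_i-d_i)\in\sum_jq_jR$.

All these conditions are semidecidable, so the existence of a certificate is semidecidable. Proposition 9 now follows from the next two lemmas.

**Lemma 10 (soundness).** *If a certificate exists, then (3) holds.*

*Proof.* The span of the $p_i$ is closed under every $\partial_\gamma$, and $\kappa$ maps it into $\mathcal N$. By (5), every coefficient of $\operatorname{ser}(p_i)$ is obtained by applying some maps $\partial_\gamma$ and then $\kappa$. So (3) holds for $|u|\le N$.

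For longer words we use induction on length. Write such a word as $u'u$ with $|u|=N+1$. For $p\in V$, put

$$Y(p)=\Pi_{u'}\,\varphi_{u'}(\operatorname{ser}(p)).$$

Say that $p$ *passes* if every coefficient of $Y(p)$ lies in $\mathcal N$. By (4), we must show that $b_u$ passes.

Since $Y(pc)=Y(p)\,\varphi_{u'}(c)$, the passing elements form a submodule. If $\kappa(p)=0$, then (5) gives $Y(p)=\sum_\gamma Y(\partial_\gamma p)\,\gamma$. So this submodule is closed under splitting. By (4) and the induction hypothesis, it contains every $b_{u''}$ with $|u''|\le N$. Hence all of $D_N$ passes.

Write $\partial_\gamma(q_i-d_i)=\sum_jq_j\,c_{ij\gamma}$. As $\kappa(q_i-d_i)=0$, we have

$$Y(q_i)=Y(d_i)+\sum_{\gamma}\sum_jY(q_j)\,\varphi_{u'}(c_{ij\gamma})\,\gamma .$$

Thus each coefficient of $Y(q_i)$ is a member of $\mathcal N$ plus right multiples of coefficients of the $Y(q_j)$ at shorter words. An induction on the length of these words shows that every $q_i$ passes. In particular, $b_u$ passes. ∎

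**Lemma 11 (completeness).** *If (3) holds, then a certificate exists.*

*Proof.* The modules $\kappa(D_N)$ form an ascending chain in $R^n$. Choose $N$ with $\kappa(D_N)=\kappa(D_{N+1})$.

For part 2, let the $q_i$ be a finite generating set of $D_{N+1}$ that includes the required $b_u$. Choose $d_i\in D_N$ with $\kappa(d_i)=\kappa(q_i)$. The splitting rule puts $\partial_\gamma(q_i-d_i)$ in $D_{N+1}$, which is the span of the $q_j$.

For part 1, let $Z$ be the set of $p\in V_N$ such that every coefficient of $\operatorname{ser}(p)$ lies in $\mathcal N$. This is a submodule. By (5), it is closed under every $\partial_\gamma$ and $\kappa(Z)\subseteq\mathcal N$. By (3), it contains the $b_u$ with $|u|\le N$. Take a finite generating set of $Z$ that includes them. ∎

## D Barriers and the proof of Theorem 2

Let $\mathcal O_N$ be the $R_0$-module generated by the $S_t(f)$ with $|t|\le N$. Call $N$ *sufficient* if the following hold for every trace $s$ without barriers.

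- (i) $S_s(f)\in\mathcal O_N$.
- (ii) $S_s\bigl(M_a\,\varphi_a(S_t(f))\bigr)\in\mathcal O_N$ for every barrier $a$ and every trace $t$ with $|t|\le N$.

These are finitely many instances of the property in Proposition 9. So sufficiency is semidecidable. The algorithm runs the semidecision procedures for all $N$ in parallel and returns the first $N$ that is confirmed.

A barrier commutes with nothing. So for a barrier $a$, the words of the trace $s\,a\,t$ are exactly the words $w\,a\,w'$ with $w\in s$ and $w'\in t$. Hence

$$S_{sat}(f)=S_s\bigl(M_a\,\varphi_a(S_t(f))\bigr). \tag{6}$$

*The algorithm terminates.* By Hilbert's basis theorem, some $\mathcal O_N$ contains every $S_t(f)$. By (6), this $N$ is sufficient.

*The answer is correct.* Let $N$ be sufficient. We show that every $S_t(f)$ lies in $\mathcal O_N$, by induction on the number of barriers in $t$. If there are none, this is (i).

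Otherwise write $t=s\,a\,t'$, where $a$ is the first barrier. By induction, $S_{t'}(f)=\sum_jS_{t_j}(f)\,c_j$ with $|t_j|\le N$ and $c_j\in R_0$. By (6),

$$S_t(f)=\sum_jS_s\bigl(M_a\,\varphi_a(S_{t_j}(f))\bigr)\,\varphi_{sa}(c_j).$$

This lies in $\mathcal O_N$ by (ii), which completes the proof of Theorem 2. ∎
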